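# The necklace formula for algebraic patterns, with sharp iteration bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barkan and Steinebrunner computed the Segalification of a simplicial space as a colimit over necklaces. We construct a necklace functor $Q$ for every extendable algebraic pattern. One application of $Q$ computes Segalification for a class of patterns that includes those for categories, operads, properads and algebras over any $\infty$-operad. For $\Theta_n$-spaces exactly $n$ applications are needed. For $n$-uple Segal spaces with $n\ge2$, countably many suffice and finitely many do not. These lower bounds hold for every necklace context in the sense of Barkan and Steinebrunner.

## 1. Introduction

We work with $\infty$-categories throughout. We write $\mathcal S$ for spaces, $\mathcal P(\mathcal C)$ for presheaves of spaces, and $y$ for the Yoneda embedding.

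### Previous results

Let $L$ denote Segalification, the reflection onto Segal objects. Building on Dugger–Spivak [DS], Barkan and Steinebrunner proved [BS, Theorem A] that for every simplicial space $X$,
$$(LX)_1\simeq \operatorname*{colim}_{N\in \mathrm{Nec}^{op}}\operatorname{Map}(N,X).$$
Here $\mathrm{Nec}$ is the category of bipointed wedges $\Delta^{n_1}\vee\dots\vee\Delta^{n_r}$. The closest other results known to me are the following.

- For *reduced* $n$-fold simplicial spaces, $L\simeq L_n\cdots L_1$, where $L_k$ Segalifies the $k$-th coordinate [BS]. Riva and Rovelli [RR] weaken the hypothesis in the inductive step, and note that the formula fails for general $n$-fold simplicial spaces.
- Yuan [Y] has an analogous formula for monoids. Ayala and Francis independently found another formula for simplicial spaces, as reported in arXiv:2603.05688.
- Bonventre and Pereira [BP] give a point-set description of the rigidification of a dendroidal *set* by dendroidal necklaces. Enriched versions of rigidification appear in [G, MRR].
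- For extendable patterns, Chu and Haugseng [CH] compute *free* Segal objects.

I know of no earlier formula for $LX$ in which both the pattern and the presheaf are general, and of no sharp bound on the number of steps needed.

### Definitions

A **pattern** is a small $\infty$-category $\mathcal C$ with a factorization system (active maps followed by inert maps), together with a full subcategory $\mathcal E$ of the wide subcategory $\mathcal I$ of inert maps. Thus $\mathcal C^{op}$ is an algebraic pattern in the sense of [CH]. Objects of $\mathcal E$ are called *elementary*. Put $\mathcal E_{/c}=\mathcal E\times_{\mathcal I}\mathcal I_{/c}$.

A presheaf $X$ on $\mathcal C$ or on $\mathcal I$ is **Segal** if $X(c)\to\lim_{e\in(\mathcal E_{/c})^{op}}X(e)$ is an equivalence for all $c$. A *Segal equivalence* is a map inverted by $L$.

Let $j:\mathcal I\to\mathcal C$ be the inclusion. The pattern is **extendable** if left Kan extension $j_!$ preserves Segal presheaves [CH, §8].

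Following [BP], we encode necklaces by active maps. Let $\alpha:J\to T$ be active. For $e\in\mathcal E_{/J}$, factor $e\to J\to T$ as an active map $e\to T_e$ followed by an inert map $T_e\to T$. The **necklace** of $\alpha$ is
$$N_\alpha=\operatorname*{colim}_{e\in\mathcal E_{/J}}y(T_e),\qquad\text{so that}\qquad \operatorname{Map}(N_\alpha,X)\simeq\lim_e X(T_e).$$

If $\mathcal C$ is extendable, then $N_\alpha\to y(T)$ is a Segal equivalence (Lemma 2.1). Hence an active map $\gamma:c\to J$ determines a point $[\alpha\gamma]\in LN_\alpha(c)$. Let $\mathrm{Nec}_c$ be the full subcategory of the category of elements of $X\mapsto LX(c)$ on the pairs $(N_\alpha,[\alpha\gamma])$.

This definition involves no unknown Segalification, because $LN_\alpha$ is given explicitly by Lemma 2.1(c). When representables are Segal, it is just $y(T)$. For $\mathcal C=\Delta$ we get $\mathrm{Nec}_{[1]}\simeq\mathrm{Nec}$.

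We say that $\mathcal C$ has **rigid joints** if there is a possibly empty sieve $\mathcal E_0\subset\mathcal E$ such that:

- **(R1)** Every active map out of an object of $\mathcal E_0$ is an equivalence.
- **(R2)** For each $c\in\mathcal C$ there are finitely many $v_1,\dots,v_r\in\mathcal E_{/c}$ such that $\coprod_i\operatorname{Map}_{\mathcal I}(e,v_i)\to\operatorname{Map}_{\mathcal I}(e,c)$ is an equivalence for every elementary $e\notin\mathcal E_0$.

### Results

**Theorem A.** *Let $\mathcal C$ be extendable. There is an endofunctor $Q$ of $\mathcal P(\mathcal C)$, with natural Segal equivalences $X\to QX\to LX$ factoring the unit, such that naturally in $X$*
$$QX(c)\simeq\operatorname*{colim}_{N\in\mathrm{Nec}_c^{op}}\operatorname{Map}(N,X).\tag{1}$$

1. *If $\mathcal C$ has rigid joints, then $Q\simeq L$.*
2. *If every $\mathcal E_{/c}$ is a finite $\infty$-category, then $LX\simeq\operatorname{colim}(X\to QX\to Q^2X\to\cdots)$.*

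The case $\mathcal C=\Delta$ of part 1 is [BS, Theorem A], which our proof does not use. Proposition 3.2 extends part 1 to coefficients in any $\infty$-topos or presentable stable $\infty$-category.

**Theorem B.** *For $\mathcal C=\Theta_n$ we have $Q^n\simeq L$.*

To state optimality, recall from [BS] that a *necklace context* is a full subcategory $\mathcal N\subset\mathcal P(\mathcal C)$ containing the representables, such that representables are Segal and $LN$ is representable for all $N\in\mathcal N$. We take $\mathcal N$ to be small. Its approximation to $L$ is the left Kan extension of $L|_{\mathcal N}$:
$$Q_{\mathcal N}X(c)=\operatorname*{colim}_{(N\in\mathcal N,\ y(c)\to LN)}\operatorname{Map}(N,X).$$
On $\Theta_n$ and on $\Delta^{\times n}$, our $Q$ is of this form. A map $Z\to LX$ induces $Q_{\mathcal N}Z\to LZ\to LX$, so any composite of such functors maps canonically to $L$.

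**Theorem C.** *In each of the following cases there is a single presheaf of sets $X$ such that, for all necklace contexts $\mathcal N_1,\dots,\mathcal N_p$, the map $Q_{\mathcal N_p}\cdots Q_{\mathcal N_1}X\to LX$ is not surjective on $\pi_0$:*

1. *$\mathcal C=\Theta_n$ with $n\geq1$, and $p<n$;*
2. *$\mathcal C=\Delta^{\times n}$ with $n\ge2$, and any finite $p$.*

The number of iterations of $Q$ is therefore as follows.

| Segal objects | Iterations |
|---|---|
| Categories, operads, properads, algebras over an $\infty$-operad | one suffices |
| $\Theta_n$-spaces | exactly $n$ |
| $n$-uple Segal spaces, $n\ge 2$ | exactly $\omega$ |

Besides standard $\infty$-category theory, we use three published facts.

- The patterns $\Delta$, $\Theta_n$, the tree category $\Omega$, and $(\mathcal O^\otimes)^{op}$ for any $\infty$-operad $\mathcal O$ are extendable [CH, §§8–9].
- Segalification of simplicial spaces preserves finite products [BS, §1].
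- $\Theta_n$ is a full subcategory of strict $n$-categories, and nerves of strict $n$-categories are Segal [Be].

## 2. Necklaces and the bar resolution

Let $R$ be the endofunctor of $\mathcal P(\mathcal I)$ given by restriction to $\mathcal E$ followed by right Kan extension. It is the reflection onto Segal presheaves on $\mathcal I$, and it preserves limits. Let $M=j^*j_!$, a monad on $\mathcal P(\mathcal I)$.

Let $\mathrm{Act}(c)$ be the space of active maps out of $c$. Factorization gives a right adjoint to the inclusion of $\mathrm{Act}(c)$ into the comma category $c/j$. As in [CH], it follows that
$$MY(c)\simeq\operatorname*{colim}_{(c\to J)\in\mathrm{Act}(c)}Y(J).\tag{2}$$
Thus $M(*)=\mathrm{Act}$, and the fibre of $MY(c)\to\mathrm{Act}(c)$ over $c\to J$ is $Y(J)$.

**Lemma 2.1.**

(a) *$M$ preserves pullbacks. For $k\ge0$, the iterated multiplication $\mu_k:M^k\to M$ is a cartesian transformation. (Here $\mu_0$ is the unit.)*

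(b) *$\mathcal C$ is extendable if and only if $\mathrm{Act}$ is Segal and $Y(T)\to\lim_eY(T_e)$ is an equivalence for every active $\alpha:J\to T$ and every Segal $Y\in\mathcal P(\mathcal I)$.*

(c) *If $\mathcal C$ is extendable, then $Lj_!\simeq j_!R$, and each $N_\alpha\to y(T)$ is a Segal equivalence.*

*Proof.* (a) Colimits indexed by a space commute with pullbacks in $\mathcal S$. By (2), $M^k(*)(c)$ is the space of chains of active maps $c=J_0\to\dots\to J_k$. The fibre of $M^kY(c)$ over such a chain is $Y(J_k)$. The map $\mu_k$ composes the chain and is the identity on this fibre.

(b) The Segal map $MY(J)\to RMY(J)=\lim_eMY(e)$ lies over the Segal map $\mathrm{Act}(J)\to\lim_e\mathrm{Act}(e)$. The latter sends $\alpha$ to the family $(e\to T_e)_e$. The induced map on fibres is $Y(T)\to\lim_eY(T_e)$. Since $*$ is Segal, the claim follows.

(c) By adjunction $j_!Y\to j_!RY$ is a Segal equivalence, and its target is Segal. For the last assertion, apply (b) to $Y=j^*X$ with $X$ Segal. ∎

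**Lemma 2.2.** *Let $\mathcal X$ be locally small and let $F:\mathcal X\to\mathcal S$ be a functor.*

(a) *Let $\mathcal N\subset\mathcal X$ be small and full. If $F$ is an iterated colimit of functors $\operatorname{Map}(N,-)$ with $N\in\mathcal N$, then $F$ is left Kan extended from $\mathcal N$.*

(b) *Let $\mathcal A$ be a small full subcategory of the category of elements $\mathrm{el}(F)$. Suppose that, in the slice over $F$, the terminal object is an iterated colimit of objects $x:\operatorname{Map}(N,-)\to F$ with $(N,x)\in\mathcal A$. Then $F\simeq\operatorname{colim}_{(N,x)\in\mathcal A^{op}}\operatorname{Map}(N,-)$.*

*Proof.* Left Kan extension along a full inclusion is fully faithful and preserves colimits and corepresentables. Its image is therefore closed under colimits, which proves (a).

For (b), use $\operatorname{Fun}(\mathcal X,\mathcal S)_{/F}\simeq\operatorname{Fun}(\mathrm{el}(F),\mathcal S)$. By (a), the terminal functor on $\mathrm{el}(F)$ is the left Kan extension of the terminal functor on $\mathcal A$. The latter is the colimit over $\mathcal A^{op}$ of the corepresentables. ∎

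From now on $\mathcal C$ is extendable. Let $G=j_!j^*$, and consider the standard bar resolution $G^{\bullet+1}X\to X$. It splits after applying $j^*$, which is conservative and preserves colimits. Hence $|G^{\bullet+1}X|\simeq X$. Define
$$B_kX=LG^{k+1}X\simeq j_!RM^kj^*X,\qquad QX=|B_\bullet X|,$$
where the realization is taken **in presheaves**.

The units of $L$ give a map $\lambda:X\to QX$. It is a colimit of Segal equivalences, hence a Segal equivalence. The augmentation gives $QX\to LX$, whose composite with $\lambda$ is the unit.

**Proposition 2.3.** *The map $QN\to LN$ is an equivalence for every necklace $N$, and formula (1) holds. In particular, $Q$ is the left Kan extension of $L$ from the full subcategory of necklaces.*

*Proof.* If $X=j_!Y$, then the bar resolution itself splits. Its colimit is then preserved by the endofunctor $L$, so $QX\simeq LX$. Every necklace has this form, because the diagram $e\mapsto T_e$ lies in $\mathcal I$. We may therefore regard $\mathrm{Nec}_c$ as a full subcategory of the category of elements of $F=Q(-)(c)$.

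First consider $B_1$. Since $M(*)$ is Segal, the space $B_1(*)(c)\simeq MM(*)(c)$ consists of pairs of active maps $c\xrightarrow{\gamma}J\xrightarrow{\alpha}T$. By the proof of Lemma 2.1(b), the fibre of $B_1X(c)\to B_1(*)(c)$ over this pair is
$$\lim_eX(T_e)\simeq\operatorname{Map}(N_\alpha,X).$$

The augmentation acts on a family $(x_e)$ in this fibre as follows. It restricts each $x_e$ along $e\to T_e$, assembles the results into a point of $LX(J)\simeq\lim_eLX(e)$, and restricts that point along $\gamma$. For the canonical map $N_\alpha\to y(T)$ the result is $\alpha\gamma$. Hence the transformation $\operatorname{Map}(N_\alpha,-)\to F$ classifies the object $(N_\alpha,[\alpha\gamma])$ of $\mathrm{Nec}_c$.

Now let $k\ge0$. The endpoint-preserving map $[1]\to[k]$ induces a transformation $B_k\to B_1$ over $Q$, namely $j_!R\mu_kj^*$. It is cartesian, by Lemma 2.1(a) and because $R$ preserves limits. So each fibre of $B_k(-)(c)\to B_k(*)(c)$, viewed as a functor over $F$, is again the corepresentable of an object of $\mathrm{Nec}_c$.

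The functor $B_k(-)(c)$ is the colimit of these fibres over the space $B_k(*)(c)$, and $F$ is the realization of $B_\bullet(-)(c)$. Lemma 2.2 now gives the remaining assertions. ∎

## 3. Convergence

### Proof of Theorem A(1)

We first rewrite the Segal condition. Let $s(c)\in\mathcal P(\mathcal E)$ be the presheaf $e\mapsto\operatorname{Map}_{\mathcal I}(e,c)$. Let $s_0(c)$ be the left Kan extension of its restriction to $\mathcal E_0$. Since $\mathcal E_0$ is a sieve, $s_0(c)$ agrees with $s(c)$ on $\mathcal E_0$ and is empty elsewhere.

Checking objectwise with (R2), we find
$$s(c)\simeq s_0(c)\amalg_{\coprod_i s_0(v_i)}\coprod_i s(v_i).$$
For $Z\in\mathcal P(\mathcal C)$ put $U_c(Z)=\operatorname{Map}(s_0(c),Z|_{\mathcal E})$. This depends only on $Z|_{\mathcal E_0}$. The Segal map of $Z$ at $c$ becomes
$$Z(c)\longrightarrow U_c(Z)\times_{\prod_iU_{v_i}(Z)}\prod_{i=1}^rZ(v_i).\tag{3}$$

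Let $e\in\mathcal E_0$. By (R1) and (2), the counit $GZ(e)\to Z(e)$ is an equivalence for all $Z$. For the same reason, $j_!Y(e)\to j_!RY(e)$ is the equivalence $Y(e)\to RY(e)$. Hence
$$X(e)\longleftarrow G^{\bullet+1}X(e)\longrightarrow B_\bullet X(e)$$
are levelwise equivalences. So $B_\bullet X$ is simplicially constant on $\mathcal E_0$, where it agrees with $X$ and with $QX$.

Apply (3) to $Z=B_\bullet X$. It is an equivalence in each degree, and the terms $U_c$ and $U_{v_i}$ are simplicially constant. Realization commutes with finite products and with base change along a fixed map of spaces. Therefore (3) is an equivalence for $Z=QX$. Thus $QX$ is Segal, and $QX\simeq LX$. ∎

### Proof of Theorem A(2)

The counit $GX\to X$ has a section after applying $j^*$. So $j^*\lambda$ factors as
$$j^*X\to j^*GX\to j^*B_0X\to j^*QX,$$
and $j^*B_0X$ is Segal. Applying this to each $Q^kX$ shows that $j^*\operatorname{colim}_kQ^kX$ is a sequential colimit of Segal presheaves. It is Segal because finite limits commute with filtered colimits. Finally, $X\to\operatorname{colim}_kQ^kX$ is a Segal equivalence. ∎

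### Examples 3.1

**Operads.** For $\Omega$, let $\mathcal E_0$ consist of the edge, and let the $v_i$ be the corollas at the vertices of a tree. Then (R1) and (R2) hold. For every dendroidal space $X$ and corolla $C$ we obtain
$$LX(C)\simeq\operatorname*{colim}_{N\in\mathrm{Nec}_C^{op}}\operatorname{Map}(N,X).$$
Here $\mathrm{Nec}_C$ is the ordinary category of dendroidal necklaces [BP] whose leaves and root are identified with those of $C$.

**Properads.** Take the category of connected acyclic directed graphs of [HRY]; see also [Hac]. Active maps are graph substitutions, inert maps are inclusions of convex connected subgraphs, and the elementary graphs are the edge and the corollas. Rigid joints are checked as for $\Omega$.

For extendability we use Lemma 2.1(b). A substitution is an independent choice of a graph at each vertex, so $\mathrm{Act}$ is Segal. For an active $J\to T$, each vertex of $T$ lies in exactly one $T_e$. The $e\in\mathcal E_{/J}$ for which $T_e$ contains a given edge of $T$ form a nonempty linear zigzag. Hence $\operatorname{colim}_e s(T_e)\simeq s(T)$, which gives the second condition.

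**Algebras.** For $\mathcal C=(\mathcal O^\otimes)^{op}$, the elementary objects are the colours, and Segal presheaves are $\mathcal O$-algebras in spaces. Take $\mathcal E_0=\varnothing$, and let the $v_i$ be the entries of a list of colours. This includes $\Gamma$-spaces.

**Multisimplicial spaces.** For $\Delta^{\times n}$ with the product pattern, Segal means Segal in each coordinate. Here $M=M_1\cdots M_n$, where $M_k$ is the monad of $\Delta$ acting in coordinate $k$. It preserves the Segal condition in that coordinate since $\Delta$ is extendable, and in the others since it preserves pullbacks. So $\Delta^{\times n}$ is extendable, and Theorem A(2) applies.

### Other coefficients

**Proposition 3.2.** *Let $\mathcal C$ be extendable with rigid joints. Let $\mathcal V$ be presentable, and suppose that $\mathrm{Nec}_e^{op}$-indexed colimits in $\mathcal V$ are stable under base change for all $e\in\mathcal E$. Then the Segalification of $X:\mathcal C^{op}\to\mathcal V$ is*
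$$c\longmapsto\operatorname*{colim}_{N_\alpha\in\mathrm{Nec}_c^{op}}\ \lim_eX(T_e).$$
*The hypothesis holds if $\mathcal V$ is locally cartesian closed or stable.*

*Proof.* As in [BS], embed $\mathcal V$ in some $\mathcal P(\mathcal K)$ with reflector $a$, and form $QX$ objectwise on $\mathcal K$. Then $aQX$ is given by the stated formula. Moreover $\operatorname{Map}(aQX,Z)\simeq\operatorname{Map}(X,Z)$ for every Segal $Z$ with values in $\mathcal V$. It remains to show that $aQX$ is Segal.

The map (3) is an equivalence for $QX$. Its $U$-terms agree with those of $X$, so they lie in $\mathcal V$. Each $QX(v_i)$ is a $\mathrm{Nec}_{v_i}^{op}$-indexed colimit of objects of $\mathcal V$. The fibre product in (3) commutes with such colimits in each variable, both in $\mathcal P(\mathcal K)$ and in $\mathcal V$. Hence $a$ preserves this fibre product, and $aQX$ is Segal.

In the locally cartesian closed case all colimits are stable under base change. In the stable case weakly contractible ones are. Every $G^{k+1}(*)$ is Segal, so $Q(*)\simeq *$, and (1) shows that $\mathrm{Nec}_e$ is weakly contractible. ∎

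## 4. Proof of Theorem B

We show that, after restriction along $\Delta^{\times n}\to\Theta_n$, the functor $Q$ becomes
$$W=L_1L_2\cdots L_n.$$
This is the composite of [BS] taken in the *opposite* order.

### Multisimplicial preliminaries

A presheaf $Z$ on $\Delta^{\times n}$ is *reduced* if each $Z(m_1,\dots,m_{i-1},0,-,\dots,-)$ is constant.

Segalification of simplicial spaces fixes $0$-simplices and preserves finite products. Since simplicial necklaces are weakly contractible, (1) shows that it also preserves coproducts and base change along maps of constant objects. Consequently
$$L(A\times_BA')\simeq LA\times_BLA'\qquad\text{for constant }B.\tag{4}$$

Each $L_k$ preserves reduced objects. Indeed, for $i\le k$ it does not change the part with $i$-th coordinate $0$. For $i>k$, constancy says that certain maps of simplicial objects in direction $k$ are equivalences, and $L_k$ preserves these.

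**Lemma 4.1.** *Let $Z$ be reduced.*

(a) *$W^nZ$ is Segal in every coordinate.*

(b) *Naturally in $Z$, with $\boxtimes$ the external product,*
$$WZ(m_1,\dots,m_n)\simeq\operatorname*{colim}_{N_1\in\mathrm{Nec}_{[m_1]}^{op}}\cdots\operatorname*{colim}_{N_n\in\mathrm{Nec}_{[m_n]}^{op}}\operatorname{Map}(N_1\boxtimes\dots\boxtimes N_n,Z).$$

*Proof.* (a) For $i<k$, the Segal condition in coordinate $i$ involves pullbacks over objects that are constant in coordinate $k$. By (4), $L_k$ preserves it; compare [BS, §2].

Suppose that $Z$ is Segal in all coordinates $<i$. Then so is $L_{i+1}\cdots L_nZ$. Applying $L_i$ makes it Segal in all coordinates $\le i$, and then $L_{i-1},\dots,L_1$ change nothing. So each application of $W$ gains one coordinate.

(b) Put $W'=L_2\cdots L_n$, and let subscripts denote the first coordinate. For $N_1=\Delta^{p_1}\vee\dots\vee\Delta^{p_r}$ put $Z\langle N_1\rangle=Z_{p_1}\times_{Z_0}\dots\times_{Z_0}Z_{p_r}$. This is a reduced $(n-1)$-fold simplicial space. Since $Z_0$ is constant, Theorem A(1) and (4) give
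$$(WZ)_{m_1}\simeq\operatorname*{colim}_{N_1}\,(W'Z)\langle N_1\rangle\simeq\operatorname*{colim}_{N_1}W'(Z\langle N_1\rangle).$$
Now use induction on $n$. ∎

For a simplicial space $Z$ over $\Delta^m$, write $Z_\sigma$ for its fibre over $\sigma:[p]\to[m]$. Call $Z$ *culf* over $\Delta^m$ if $Z_\sigma\to Z_{\sigma\beta}$ is an equivalence for every $\sigma$ and every active $\beta$. The next lemma uses an idea from [HK].

**Lemma 4.2.** *A map of culf simplicial spaces over $\Delta^m$ is a Segal equivalence if it is an equivalence over each vertex and over each edge $(t-1,t)$.*

*Proof.* For culf $Z$, let $Y\subset j^*Z$ be the part lying over inert simplices. By (2), the map $j_!Y\to Z$ is in each degree the coproduct of the maps $Z_\iota\to Z_{\iota\beta}$, with $\iota$ inert and $\beta$ active. So it is an equivalence, and $LZ\simeq j_!RY$ naturally in $Z$. The presheaf $RY$ depends only on the restriction of $Y$ to $[0]$ and $[1]$. ∎

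### Necklaces in $\Theta_n$

Recall that $\Theta_0=*$, and that the objects of $\Theta_n$ are the $[r](J_1,\dots,J_r)$ with $J_s\in\Theta_{n-1}$. A map
$$\alpha:J=[r](J_1,\dots,J_r)\longrightarrow T=[m](T_1,\dots,T_m)$$
consists of $\phi:[r]\to[m]$ and maps $\alpha_t:J_s\to T_t$ for $\phi(s-1)<t\le\phi(s)$. It is active, or inert, when $\phi$ and all the $\alpha_t$ are. The elementary objects are the globes $D_0=[0]$ and $D_{k+1}=[1](D_k)$.

The poset $\mathcal E_{/J}$ consists of minimal elements $0,\dots,r$ and copies of the $\mathcal E_{/J_s}$, with the $s$-th copy lying above $s-1$ and $s$. We claim that $\mathcal E_{/J}$ is weakly contractible and that, for any diagram $F$ on it and $r\geq1$,
$$\operatorname*{colim}_{\mathcal E_{/J}}F\simeq\Big(\operatorname*{colim}_{\mathcal E_{/J_1}}F\Big)\amalg_{F(1)}\dots\amalg_{F(r-1)}\Big(\operatorname*{colim}_{\mathcal E_{/J_r}}F\Big).\tag{5}$$
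By induction $\mathcal E_{/J_s}$ is weakly contractible, so it is cofinal in the subposet $\{s-1,s\}\cup\mathcal E_{/J_s}$. Left Kan extension along the projection to the zigzag $\mathcal E_{/[r]}$ then gives (5). Taking $F=*$ gives contractibility.

For active $\alpha$, formula (5) gives
$$N_\alpha\simeq K_1\vee\dots\vee K_r,\qquad K_s=\operatorname*{colim}_{e\in\mathcal E_{/J_s}}y\Big([\phi(s)-\phi(s-1)]\big((T_t)_e\big)_{\phi(s-1)<t\le\phi(s)}\Big).\tag{6}$$
The wedge is taken along copies of $y([0])$, and the empty wedge is $y([0])$.

Define $d:\Delta\times\Theta_{n-1}\to\Theta_n$ by $d([p],c)=[p](c,\dots,c)$. Iterating gives the usual functor $\delta:\Delta^{\times n}\to\Theta_n$ [Be, Hau]. Every $\delta^*X$ is reduced.

**Lemma 4.3.** *$X\in\mathcal P(\Theta_n)$ is Segal if and only if $\delta^*X$ is Segal in every coordinate.*

*Proof.* By (5), $X$ is Segal if and only if:

- (i) $X([1](-))$ is Segal on $\Theta_{n-1}$; and
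- (ii) all maps $X([r](J_1,\dots,J_r))\to X([1](J_1))\times_{X([0])}\dots\times_{X([0])}X([1](J_r))$ are equivalences.

By induction, (i) says that $(\delta^*X)_1$ is Segal in every coordinate. The Segal condition for $\delta^*X$ in the first coordinate is the case $J_1=\dots=J_r=g$ of (ii), with $g$ in the image of $\delta$. This gives the forward implication.

For the converse, any finite set of objects consists of retracts of a common object in the image of $\delta$. This follows by induction: if all $c_t$ are retracts of $g$ and $m\le m'$, then $[m](c_1,\dots,c_m)$ is a retract of $[m'](g,\dots,g)$. So every map in (ii) is a retract of one in the special case. ∎

**Lemma 4.4.** *If $N_1,\dots,N_n$ are simplicial necklaces, then $\delta_!(N_1\boxtimes\dots\boxtimes N_n)$ is a necklace of $\Theta_n$.*

*Proof.* By induction it suffices to show that $d_!(N_\phi\boxtimes N_\beta)\simeq N_{d(\phi,\beta)}$, for $\phi$ active in $\Delta$ and $\beta:J'\to T'$ active in $\Theta_{n-1}$. We have
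$$d_!(\Delta^p\boxtimes N_\beta)\simeq\operatorname*{colim}_{e\in\mathcal E_{/J'}}y\big([p](T'_e,\dots,T'_e)\big).$$
For $p=0$ this is $y([0])$, because $\mathcal E_{/J'}$ is weakly contractible. Writing $N_\phi$ as a wedge of simplices now gives (6). ∎

**Lemma 4.5.** *For every active $\alpha:J\to T$, the functor $W$ inverts $\delta^*N_\alpha\to\delta^*y(T)$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Both sides lie over $\Delta^m$ in the first coordinate, and
$$(\delta^*y(T))_\sigma=\prod_{\sigma(0)<t\le\sigma(p)}\delta^*y(T_t)\qquad\text{for }\sigma:[p]\to[m].$$
Thus $\delta^*y(T)$ is culf over $\Delta^m$, for each value of the other coordinates. The same holds for each $\delta^*y(T_e)$, since whether $\sigma$ lies in a given subinterval depends only on its endpoints. Colimits are computed fibrewise, so $\delta^*N_\alpha$ is culf too.

By (6), our map is an equivalence over each vertex, where both fibres are points. Over the edge $(t-1,t)$ it is $\delta^*N_{\alpha_t}\to\delta^*y(T_t)$.

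The functor $W'=L_2\cdots L_n$ preserves coproducts. It therefore acts separately on each fibre and preserves the culf property. By induction, after applying $W'$ our map is an equivalence over the vertices and over the edges $(t-1,t)$. By Lemma 4.2, $L_1$ then inverts it. ∎

*Proof of Theorem B.* By Lemma 4.3 there are natural transformations
$$\delta^*Q\longrightarrow\delta^*L\simeq W\delta^*L\longleftarrow W\delta^*.$$
Both are equivalences on necklaces, by Proposition 2.3 and Lemma 4.5. Here we use that $LN_\alpha\simeq y(T)$, since representables are Segal.

Both $\delta^*Q$ and $W\delta^*$ are left Kan extended from the full subcategory of necklaces. For the first this is Proposition 2.3. For the second it follows from Lemmas 4.1(b), 4.4 and 2.2(a). Hence $\delta^*Q\simeq W\delta^*$.

It follows that $\delta^*Q^nX\simeq W^n\delta^*X$. So $Q^nX$ is Segal by Lemmas 4.1(a) and 4.3. Since $X\to Q^nX$ is a Segal equivalence, $Q^nX\simeq LX$. ∎

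## 5. Proof of Theorem C

Let $\mathcal C$ be $\Theta_n$ or $\Delta^{\times n}$, and let $\top$ be $D_n$ or $([1],\dots,[1])$ respectively. Let $A$ be a strict $n$-category, respectively a strict $n$-uple category. We identify $A$ with its nerve, which is Segal.

A *cell* of $A$ means an element of $A(\top)$. Lower-dimensional cells are regarded as degenerate cells. We write $\circ_k$ for composition in diagrammatic order. For $\Theta_n$ it is composition along $k$-dimensional boundaries, with $0\le k<n$. For $\Delta^{\times n}$ it is composition in direction $k$, with $1\le k\le n$.

A *generator* of $T\in\mathcal C$ is an inert map $\top\to T$. We need two facts.

- **(G1)** A generator $g$ is nondegenerate, and $g=a\circ_kb$ implies $g\in\{a,b\}$.
- **(G2)** Every cell of $T$ is built from generators and degenerate cells in $n$ stages, each using one operation repeatedly. For $\Theta_n$ the order is $\circ_{n-1},\dots,\circ_0$. For $\Delta^{\times n}$ the directions may be taken in any order.

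For $\Delta^{\times n}$, cells of $T$ are boxes in a grid and generators are unit cubes, so both facts are clear. For $\Theta_n$ they follow by induction, because the hom from $a$ to $b\geq a$ in $[m](T_1,\dots,T_m)$ is $\prod_{a<t\le b}T_t$, and $\circ_0$ is concatenation.

Let $S$ be a set of cells of $A$ containing all degenerate cells. Let $S^+$ be the set of cells in the image of some map $y(T)\to A$, with $T\in\mathcal C$, that sends all generators into $S$.

**Lemma 5.1.** *Suppose that $Z\to A$ sends $Z(\top)$ into $S$. Then, for any necklace context $\mathcal N$, the induced map $Q_{\mathcal N}Z\to A$ sends $Q_{\mathcal N}Z(\top)$ into $S^+$.*

*Proof.* A point of $Q_{\mathcal N}Z(\top)$ is represented by a map $N\to Z$ and a cell of $LN\simeq y(T)$. It suffices to show that every generator $g$ of $T$ is in the image of $N(\top)$.

Suppose that $g$ is not. By (G1), deleting the top-dimensional cell $g$ leaves a strict substructure $T'\subsetneq T$, and $N\to y(T)$ factors through its nerve. This nerve is Segal, so the identity of $y(T)\simeq LN$ factors through it. That is impossible. ∎

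Define a subpresheaf $X_S\subset A$ by letting $X_S(c)$ consist of the maps $y(c)\to A$ that send every cell of $c$ into $S$. Every nonidentity endomorphism of $\top$ is a degenerate cell, so $X_S(\top)=S$.

**Lemma 5.2.** *The image of $LX_S(\top)\to A(\top)$ contains $S$ and is closed under all compositions.*

*Proof.* The image contains $X_S(\top)=S$. Let $\mathcal C'\subset\mathcal C$ consist of the objects all of whose cells are degenerate. Then $X_S\to A$ is an equivalence on $\mathcal C'$.

An active map with source in $\mathcal C'$ has target in $\mathcal C'$, and an inert map with target in $\mathcal C'$ has source in $\mathcal C'$. So by (1), $Q$ preserves the class of maps that are equivalences on $\mathcal C'$. By Theorem A(2), so does $L$. Thus $LX_S\to A$ is an equivalence on $\mathcal C'$.

Each composition takes place along an elementary object of $\mathcal C'$. So if two cells in the image are composable in $A$, the relevant boundaries of their lifts are joined by a path in $LX_S$. The Segal condition then lifts their composite. ∎

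It remains to choose $A$ and $S$.

### The case $\Theta_n$

We define strict $n$-categories $A_n$ with cells $u_0,\dots,u_n$ and $v_1,\dots,v_n$. Let $A_0$ be a point $u_0$. For $n\ge1$, let $A_n$ have objects $0,1,2$, trivial endomorphisms, no backward morphisms, and
$$\hom(0,1)=D_{n-1},\qquad\hom(1,2)=*,\qquad\hom(0,2)=A_{n-1}.$$
The composition $D_{n-1}\times *\to A_{n-1}$ is the map classifying the cell $u_0$ of $A_{n-1}$.

In $A_n$, let $u_0$ be the top cell of $\hom(0,1)$, and let $v_1$ be the unique cell of $\hom(1,2)$. Let $u_{m+1}$ and $v_{m+1}$ be the cells $u_m$ and $v_m$ of $\hom(0,2)=A_{n-1}$. By induction, for $n\ge1$ the $u_m$ are distinct and nondegenerate, no $v_l$ is among them, and
$$u_{m+1}=u_m\circ_mv_{m+1}\qquad(0\le m<n).$$

**Claim.** If $a\circ_kb=u_l$, then either $u_l\in\{a,b\}$, or $k=l-1$ and $a=u_{l-1}$.

For $l=0$ this is (G1) for the globe spanned by the objects $0$ and $1$. For $l\ge1$ and $k\ge1$ it is the claim for $A_{n-1}$. For $l\ge1$ and $k=0$, a nontrivial factorization passes through the object $1$. Every cell of $\hom(0,1)$ other than $u_0$ is degenerate and gives a degenerate composite. So $a=u_0$ and $l=1$. This proves the claim.

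For $0\le m\le n$, let $S_m$ be the set of all cells of $A_n$ except $u_{m+1},\dots,u_n$. By the claim, $S_m$ is closed under $\circ_k$ for every $k\ne m$.

Let $m<n$, and apply (G2) starting from cells in $S_m$. The stages with $k>m$ come first and stay in $S_m$. The remaining stages have $k\le m$ and stay in $S_{m+1}$. Hence $S_m^+\subset S_{m+1}$.

Take $X=X_{S_0}$. By Lemma 5.1, the cells of $Q_{\mathcal N_p}\cdots Q_{\mathcal N_1}X$ map into $S_p$, which omits $u_n$ when $p<n$. But $S_0$ contains $u_0$ and all the $v_l$. So by Lemma 5.2, $u_n$ is in the image of $LX$. This proves part 1.

### The case $\Delta^{\times n}$

Let $A(m_1,\dots,m_n)=\prod_k\operatorname{Hom}([m_k],\mathbb N)$, where $\mathbb N$ is the poset of nonnegative integers. The cells of $A$ are the boxes with corners in $\mathbb N^n$. For $q\ge0$ consider the following rectangles, each multiplied by $[0,1]^{n-2}$:
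$$\begin{aligned}u_{2q}&=[0,q+1]\times[0,q+1],& v_{2q+1}&=[q+1,q+2]\times[0,q+1],\\ u_{2q+1}&=[0,q+2]\times[0,q+1],& v_{2q+2}&=[0,q+2]\times[q+1,q+2].\end{aligned}$$
Put $k(m)=1$ for even $m$ and $k(m)=2$ for odd $m$. Then $u_{m+1}=u_m\circ_{k(m)}v_{m+1}$.

These are the only composable pairs among the listed boxes:

- In direction $1$, the second box must have its left side off the axis, so it is some $v_{2q+1}$. The only listed box with right side $\{q+1\}\times[0,q+1]$ is $u_{2q}$.
- In direction $2$, the second box must likewise be some $v_{2q+2}$. The only listed box with top side $[0,q+2]\times\{q+1\}$ is $u_{2q+1}$.
- In directions $\ge3$ no two listed boxes are composable.

Let $S_m$ consist of the degenerate boxes, all the $v_l$, and $u_0,\dots,u_m$. Composing a box with a degenerate box gives either the same box or a degenerate one. Hence $S_m$ is closed under $\circ_k$ for $k\ne k(m)$.

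Apply (G2) with direction $k(m)$ last. The earlier stages stay in $S_m$. The last stage stays in $S_{m+1}$, because $k(m)\ne k(m+1)$. So again $S_m^+\subset S_{m+1}$.

Take $X=X_{S_0}$. By Lemma 5.1, the image of $Q_{\mathcal N_p}\cdots Q_{\mathcal N_1}X$ in $A$ omits $u_{p+1}$. By Lemma 5.2, the image of $LX$ contains it. This proves part 2. ∎

**Corollary 5.3.** *For $n\ge2$, no finite composite of the functors $L_1,\dots,L_n$ computes Segalification on $\mathcal P(\Delta^{\times n})$.*

*Proof.* Let $\mathcal N$ consist of the external products with a necklace in position $k$ and simplices elsewhere. The functor $L_k$ sends these objects to representables, so it agrees with $L$ on them and $\mathcal N$ is a necklace context. By (1) and Lemma 2.2(a), $L_k$ is left Kan extended from $\mathcal N$. Hence $L_k\simeq Q_{\mathcal N}$, and Theorem C applies. ∎
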